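\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{x}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Retr}{\mathrm{Retr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\nf}[1]{\|#1\|_{\mathrm F}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title{Single-Step Consensus on the Stiefel Manifold:\\ The Sharp Radius and the Exact Euclidean Rate}
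\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the Riemannian gradient method for consensus on the Stiefel manifold $\St(d,r)$ over a connected undirected graph. Its known linear rates require either many communication rounds per iteration or an initial region that shrinks as the network grows. We remove both requirements. If the agents start in a Frobenius ball of radius $R<\sqrt2$ and the stepsize is at most $1/2$ (at most $1$ for lazy weights), they stay in that ball and reach consensus with one round per iteration. At every iteration, the error obeys the bound for linear averaging in Euclidean space, up to a factor that depends only on $R$. The rate is optimal, and so is the radius when $r<d$. The same conclusions hold for projected averaging with unit stepsize. The proof uses (i) a maximum principle for the polar retraction and (ii) a barrier function whose square absorbs the error caused by curvature.
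\end{abstract}

\section{Introduction}

Decentralized algorithms with orthogonality constraints need their agents to agree on a point of the Stiefel manifold $\M=\St(d,r)=\{x\in\R^{d\times r}:x^\top x=I_r\}$. Given $N\ge2$ agents, a communication matrix $W$ and $t\ge1$ communication rounds per iteration, the task is
\begin{equation}\label{CSt}\tag{C-St}
\min_{\X\in\M^N}\ \varphi^t(\X):=\frac14\sum_{i,j=1}^N W^t_{ij}\nf{x_i-x_j}^2 .
\end{equation}
Chen, Garcia, Hong and Shahrampour \cite{CGHS} studied the Riemannian gradient method for \eqref{CSt} under the name Distributed Riemannian Consensus on Stiefel Manifold (DRCS). Let $\bar x$ be the projection of the agents' mean onto $\M$, and let $\sigma_2$ be the second largest singular value of $W$. Their main result \cite[Theorem 2]{CGHS} gives linear convergence in two regions. The first requires
\begin{equation}\label{old}
\max_i\nf{x_i-\bar x}\le\frac16,\qquad \frac1N\sum_i\nf{x_i-\bar x}^2\le\frac1{900r},\qquad t\ge\log_{\sigma_2}\frac1{2\sqrt N}.
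\end{equation}
The second allows $t=1$, but a typical agent must then start within $N^{-1/2}$ of $\bar x$. The Euclidean rate is recovered only as the error tends to zero.

Two questions are left open in \cite{CGHS}. Can a region of constant radius be preserved without multi-step consensus? And for $r>1$, can consensus be reached from all of
\[
\mathcal L:=\{\X:\max_i\nf{x_i-\bar x}<\sqrt2\},
\]
a region that contains no spurious critical point? We answer both affirmatively. Our contributions are the following.
\begin{enumerate}
\item \emph{Invariance.} For stepsizes $\alpha\le1/2$, DRCS preserves every Frobenius ball of radius $R<\sqrt2$, for all $d,r,N,W$ and $t$ (Theorem \ref{thm:inv}). Larger steps are allowed for lazy weights or smaller balls.
\item \emph{A Q-linear rate on the whole ball.} The objective contracts by an explicit factor from the first iteration on (Theorem \ref{thm:Q}).
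\item \emph{The exact Euclidean rate.} Our main result, Theorem \ref{thm:main}, gives for $\alpha\le1/2$ and $N\ge3$
\[
\nf{\X_k-\X_\infty}\le C(R)\,\bigl(1-\alpha+\alpha\lambda_2(W^t)\bigr)^k\,\nf{\X_0-\bar\X_0},\qquad k\ge0 .
\]
Here $\X_\infty$ is a consensus point, and $C(R)$ does not depend on $d,r,N,W,t$ or $\alpha$. For projected averaging with $\alpha=t=1$, the rate is $\max\{\sigma_2,1/4\}$.
\item \emph{Sharpness.} The rate in the display cannot be lowered, and for $r<d$ the radius cannot be raised (Proposition \ref{prop:sharp}).
\end{enumerate}

\subsection{Related Literature}

\emph{Extrinsic methods} use the embedding of the manifold, following \cite{SS}. The analysis of \cite{CGHS} was extended to compact submanifolds by Deng and Hu \cite{DH} for projected averaging, and by Hu, Zhang and Deng \cite{HZD} for the Riemannian gradient method. Their unit-step results use multi-step consensus.

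The closest work to ours is by Hu and Deng \cite{HD}, who prove linear convergence of both methods with $t=1$. On $\St(d,r)$, their theorem for projected averaging assumes $\nf{\X_0-\bar\X_0}\le\delta<\min\{\alpha(1-\sigma_2),1/4\}$ and gives the rate $(1-\alpha+\alpha\sigma_2)/(1-\delta)$. Their theorem for the gradient method has a similar form. Since this norm sums over the agents, a typical agent must start within $(1-\sigma_2)/\sqrt N$ of the mean. The recent retraction-free scheme of Li and Hu \cite{LH} attains any rate above $\max\{\sigma_2,1/3\}$ in a sufficiently small tube in the same norm.

\emph{Intrinsic methods} use geodesic distances \cite{TAV}. Linear variance reduction is known on Hadamard manifolds \cite{CS} and, with a curvature-dependent loss in the rate, on bounded subsets of manifolds that may be positively curved \cite{SaSh}.

For the \emph{continuous-time flow} on $\St(d,r)$, Ha, Kang and Kim \cite{HKK} prove consensus from configurations of diameter less than $\sqrt2$; see also \cite{KS}. Each such configuration lies in one of our balls. The exact exponential rate of the flow on spheres is found in \cite{Peng}. Almost global convergence of the flow holds for $r\le\frac23d-1$ \cite{MTG}, and in fact for $r\le d-2$ \cite{MB}. A discrete-time counterpart on spheres is given in \cite{TS}. These almost global results allow an exceptional set of initial points and do not give a bound that is uniform over a region.

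We borrow several ideas. The matrices $p$ and $q$ below come from \cite{CGHS}, and Theorem \ref{thm:inv} extends their Lemma 7, which treats $r=1$. Non-expansiveness of the polar retraction is from \cite{Li}. Our barrier is a discrete relative of Kendall's convex functions on small hemispheres \cite{Kendall}. Its construction moves the center of a ball in small steps, a device from the regularity theory of harmonic maps \cite{HKW}. Testing a gradient against infinitesimal symmetries is also standard in that theory \cite{Helein}.

\section{Preliminaries}

\subsection{Outline of the Paper and Notation}

Section \ref{sec:alg} presents the algorithms and one-step estimates. Section \ref{sec:inv} treats invariance, Section \ref{sec:rate} the rates, and Section \ref{sec:sharp} sharpness. All proofs are in the Appendix. We use the following notation.
\begin{itemize}
\item $\inp xy=\Tr(x^\top y)$, $\sym(A)=\frac12(A+A^\top)$, $J=\frac1N\mathbf 1_N\mathbf 1_N^\top$, and $\av a_i=\frac1N\sum_ia_i$.
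\item $\X$ stacks $x_1,\dots,x_N$. We write $\hat x=\av x_i$, and $\bar x=\p_\St(\hat x)$ is a nearest point of $\M$ to $\hat x$. The stacks $\hat\X,\bar\X,\X_\infty$ consist of $N$ copies of $\hat x,\bar x,x_\infty$.
\item $\K=\{v\in\R^{d\times r}:\|v\|_2\le1\}$ is the operator-norm ball. It is convex and contains $\M$.
\item $\p_{\T_x\M}(w)=w-x\sym(x^\top w)$ is the tangent projection. For $\xi\in\T_x\M$, the matrix $x^\top\xi$ is skew-symmetric.
\item $\Retr_x(\xi)=(x+\xi)(I_r+\xi^\top\xi)^{-1/2}$ is the polar retraction, which is the one used in \cite{CGHS}.
\item $f_v(x)=r-\inp vx$. This function is affine in each argument, and it equals $\frac12\nf{x-v}^2$ when $x,v\in\M$.
\end{itemize}
For $x,v\in\K$, the matrix $I_r-\sym(x^\top v)$ is positive semidefinite with trace $f_v(x)$. Hence
\begin{equation}\label{psd}
(1-f_v(x))I_r\preceq\sym(x^\top v)\preceq I_r .
\end{equation}

\subsection{Network Setting}

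The assumption of \cite{CGHS} on the network is in force throughout.

\begin{assumption}\label{as:W}
The matrix $W$ is symmetric and doubly stochastic, with $0<W_{ii}<1$ and $\sigma_2<1$.
\end{assumption}

Let $\mu_t=1-\lambda_2(W^t)$ and $L_t=1-\lambda_N(W^t)$, with eigenvalues in decreasing order. We will use the quadratic growth bound \cite[Lemma 8]{CGHS}:
\begin{equation}\label{QG}\tag{QG}
\varphi^t(\X)\ge\frac{\mu_t}4\nf{\X-\bar\X}^2\qquad\text{for all }\X\in\M^N .
\end{equation}

\section{The Algorithms}\label{sec:alg}

For a stepsize $\alpha>0$, define
\[
P=I_N-\alpha(I_N-W^t),\qquad m_i=\sum_jP_{ij}x_j,\qquad \beta=\alpha\max_i(1-W^t_{ii}).
\]
Thus $m_i=x_i-\alpha\nabla\varphi^t_i(\X)$, and $\beta$ is the largest total weight that an agent gives to the others. We study DRCS \cite{CGHS} and projected consensus \cite{DH}:
\begin{align}
x_i^+&=\Retr_{x_i}\bigl(-\alpha\grad\varphi^t_i(\X)\bigr)=\Retr_{x_i}\bigl(\p_{\T_{x_i}\M}(m_i)\bigr),\tag{DRCS}\\
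x_i^+&=\p_\St(m_i).\tag{PC}
\end{align}
In both cases $\X_{k+1}=\X_k^+$.

\subsection{The Euclidean Benchmark}

If $\beta<1$, then $P$ is symmetric and doubly stochastic with $P_{ii}\ge1-\beta$. Gershgorin's theorem gives $\alpha L_t\le2\beta$. The linear iteration $x_i^+=m_i$ therefore converges at the rate
\[
\rho_*:=\|P-J\|_2=\max\{|1-\alpha\mu_t|,|1-\alpha L_t|\}<1 .
\]
For $\alpha=1$ we have $\rho_*=\sigma_2^t$. For $\beta\le1/2$ and $N\ge3$ we have $P\succeq0$ and $\Tr P\ge N/2$, so $\rho_*=1-\alpha\mu_t\ge1/4$. Splitting off the mean shows that, for scalars or matrices $a_1,\dots,a_N$ and any $\rho\ge\rho_*$,
\begin{equation}\label{gap}
\av\Bigl\|\sum_jP_{ij}a_j\Bigr\|_{\mathrm F}^2\le\rho^2\av\nf{a_i}^2+(1-\rho^2)\nf{\av a_i}^2 .
\end{equation}

\subsection{One Step on the Stiefel Manifold}

The analysis in \cite{CGHS} measures distances from the moving point $\bar x_k$ and uses multi-step consensus to compensate for its drift. We measure distances from a fixed center, and we bound every nonlinear effect at agent $i$ by one number $g_i$.

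To treat both algorithms at once, set
\[
(z_i,\omega)=(x_i,\,1-\beta)\ \text{ for DRCS},\qquad (z_i,\omega)=(x_i^+,\,1)\ \text{ for PC},
\]
and define
\[
\xi_i=\p_{\T_{z_i}\M}(m_i),\qquad q_i=I_r-\sym(z_i^\top m_i),\qquad g_i=\Tr q_i=\frac12\sum_jP_{ij}\nf{z_i-x_j}^2 .
\]
For PC, the polar decomposition of $m_i$ gives $\xi_i=0$. So for both algorithms
\begin{equation}\label{step}
x_i^+=\Retr_{z_i}(\xi_i),\qquad z_i+\xi_i=m_i+z_iq_i .
\end{equation}

\begin{lemma}\label{lem:step}
Let $\beta<1$. Then $q_i\succeq0$, $\nf{\xi_i}^2\le2(1-\omega)g_i$, and
\begin{align}
\nf{x_i^+-m_i}&\le g_i,\label{S1}\tag{S1}\\
f_v(x_i^+)&\le\tfrac12\nf{m_i-v}^2+f_v(z_i)\,g_i&&\text{for all }v\in\M,\label{S2}\tag{S2}\\
f_v(x_i^+)&\le f_v(m_i)-(\omega-f_v(z_i))\,g_i&&\text{for all }v\in\K.\label{S3}\tag{S3}
\end{align}
\end{lemma}

For DRCS, \eqref{S3} controls only balls of radius $\sqrt{2(1-\beta)}$. To reach $\sqrt2$ with a fixed stepsize, we need matrix bounds on the tangent step.

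\begin{lemma}\label{lem:tan}
For DRCS with any $\alpha>0$, we have $\xi_i^\top\xi_i\preceq\frac43\beta^2I_r$ and $\xi_i^\top\xi_i\preceq\frac83\beta q_i$.
\end{lemma}

\section{The Invariance Analysis}\label{sec:inv}

The next lemma bounds $f_v(x_i^+)$ by a convex combination of the old values $f_v(x_j)$.

\begin{lemma}[Maximum principle]\label{lem:max}
Consider DRCS with $\beta\le1/2$. Let $v\in\K$ satisfy $f_v(x_i)\le1$. Then there is $\theta\in[\sqrt3/2,1]$ with $1-\theta\le g_i/2$ such that
\[
f_v(x_i^+)\le(1-\theta)f_v(x_i)+\theta f_v(m_i)-\frac\theta4\bigl(1-f_v(x_i)\bigr)g_i .
\]
\end{lemma}

From now on we fix a center $y\in\M$ and a radius $R<\sqrt2$, and write
\[
\epsilon=R^2/2<1,\qquad \B=\{x\in\M:\nf{x-y}\le R\}=\{x\in\M:f_y(x)\le\epsilon\}.
\]

\begin{assumption}\label{as:step}
One of the following holds:
\begin{itemize}
\item[(A)] the algorithm is DRCS and $\beta\le1/2$;
\item[(B)] the algorithm is DRCS and $\beta<1-\epsilon$;
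\item[(C)] the algorithm is PC and $\alpha\le1$.
\end{itemize}
The \emph{margin} is $\tau=(1-\epsilon)/2$ in case (A) and $\tau=(\omega-\epsilon)/2$ in cases (B) and (C).
\end{assumption}

In all cases $\beta<1$ and $0<\tau\le\omega$. In cases (A) and (C), the margin depends only on $R$. Case (A) covers $\alpha\le1/2$ for every $W$ and $t$. It also covers $\alpha=t=1$ when $W_{ii}\ge1/2$ for all $i$, as for lazy Metropolis weights.

\begin{theorem}\label{thm:inv}
Under Assumption \ref{as:step}, if $\X\in\B^N$, then $\X^+$ is uniquely defined and $\X^+\in\B^N$.
\end{theorem}

The algorithms do not use $y$. By taking $y=\bar x_0$, we see that cases (A) and (C) apply to every $\X_0\in\mathcal L$.

\section{Linear Convergence}\label{sec:rate}

\subsection{Gradient Dominance and a Q-Linear Rate}

We first show that DRCS is a descent method for all $\alpha<2/L_t$. This range was observed in practice in \cite{CGHS}.

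\begin{lemma}[Descent]\label{lem:desc}
For DRCS with $0<\alpha<2/L_t$ and any $\X\in\M^N$,
\[
\varphi^t(\X^+)\le\varphi^t(\X)-\frac{\alpha(1-\alpha L_t/2)}{\sqrt{1+4\beta^2/3}}\,\nf{\grad\varphi^t(\X)}^2 .
\]
\end{lemma}

An agent in $\B$ can be farther than $\sqrt2$ from $\bar x$, so the restricted secant inequality of \cite{CGHS} is not available on $\B^N$. We use the symmetries of $\varphi^t$ to pass from the center $y$ to $\bar x$.

\begin{proposition}[Gradient dominance]\label{prop:PL}
For all $\X\in\B^N$,
\[
\nf{\grad\varphi^t(\X)}^2\ge\tfrac14(1-\epsilon)^2\mu_t\,\varphi^t(\X).
\]
\end{proposition}

\begin{theorem}\label{thm:Q}
In cases (A) and (B), if $\X_0\in\B^N$, then for all $k\ge0$
\[
\varphi^t(\X_{k+1})\le\Bigl(1-\tfrac17(1-\beta)(1-\epsilon)^2\alpha\mu_t\Bigr)\varphi^t(\X_k).
\]
\end{theorem}

\subsection{A Barrier Function}

Theorem \ref{thm:Q} loses a constant factor in the exponent. By \eqref{S2}, the exact rate requires us to absorb the term $f_v(z_i)g_i$. This term need not be small compared with the average error, because a few agents may be far away while most have nearly agreed. We absorb it with the following function. For $F:\B\to\R$, write $P_iF=\sum_jP_{ij}F(x_j)$.

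\begin{proposition}[Barrier]\label{prop:bar}
Under Assumption \ref{as:step}, there is $K\ge1$, depending only on $\tau$, with the following property. For every $x_*\in\B$ there is a function $F$ on $\B$ such that $\tau^{-1}f_{x_*}\le F\le Kf_{x_*}$ and
\begin{equation}\label{sub}
F(x_i^+)\le P_iF-g_i\qquad\text{for all }\X\in\B^N\text{ and all }i .
\end{equation}
\end{proposition}

Squaring \eqref{sub} produces a negative term that cancels the error in \eqref{S2}.

\begin{lemma}\label{lem:lyap}
Let Assumption \ref{as:step} hold and let $x_*\in\B$. Suppose that $F$ satisfies \eqref{sub} and that $\omega F\ge f_{x_*}$ on $\B$. Put $V(\X)=\av\bigl(f_{x_*}(x_i)+F(x_i)^2\bigr)$. Then for $\X\in\B^N$ and $\rho\in[\rho_*,1)$,
\[
V(\X^+)\le\rho^2V(\X)+(1-\rho^2)\Bigl(\tfrac12\nf{\hat x-x_*}^2+\bigl(\av F(x_i)\bigr)^2\Bigr).
\]
\end{lemma}

\subsection{The Exact Rate of Consensus}

When $x_*$ is the limit of the iteration, the remainder in Lemma \ref{lem:lyap} is of fourth order in the root-mean-square error. This leads to our main result.

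\begin{theorem}\label{thm:main}
Let $t\ge1$ be arbitrary.

(1) Under Assumption \ref{as:step}, let $\X_0\in\B^N$. Then all agents converge to a common point $x_\infty\in\B$, and
\begin{equation}\label{main}
\nf{\X_k-\bar\X_k}\le\nf{\X_k-\X_\infty}\le C\rho^k\,\nf{\X_0-\bar\X_0}\qquad\text{for all }k\ge0,
\end{equation}
where $\rho=\max\{\rho_*,1/4\}$ and $C$ depends only on $\tau$. In cases (A) and (C), $C$ therefore depends only on $R$.

(2) Consider DRCS with $\beta<1$ or PC with $\alpha\le1$. If $\max_i\nf{x_{i,0}-\bar x_0}\le\omega/3$, then \eqref{main} holds with $C=2$ and $\rho=\max\{\rho_*,1/2\}$.
\end{theorem}

For $\beta\le1/2$, part (2) covers the radius $1/6$ in \eqref{old} and needs neither of the other two conditions there. On that radius, case (B) of part (1) allows every $\alpha\le71/72$.

\begin{remark}
The constant obtained in part (1) is very large, and we have not optimized it. Theorem \ref{thm:Q} and part (2) are the statements with usable numerical constants. For DRCS with $1/2<\beta<1$, we cover only $R<\sqrt{2(1-\beta)}$. In particular, for DRCS with $\alpha=1$ and very small self-weights, our region need not contain those of \cite{CGHS,HZD,HD}. PC has no such restriction.
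\end{remark}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
(1) Let $r<d$. For all $W$, $t$ and $\alpha$, DRCS has a non-consensus fixed point whose agents are at distance exactly $\sqrt2$ from some $y\in\M$. If $\beta<1/2$, it is also a fixed point of PC.

(2) Let $d\ge2$ and $R>0$. Under Assumption \ref{as:step}, the bound \eqref{main} cannot hold for all $\X_0\in\B^N$ with $\rho<\rho_*$, for any constant $C$.

(3) For every $\beta\in[0.79,1)$, there are a two-agent network with this value of $\beta$ and a ball of radius less than $\sqrt2$ in $\St(5,2)$ that DRCS with $\alpha=t=1$ does not preserve.
\end{proposition}

On the sphere, every such ball is preserved for all $\alpha\le1$ \cite[Lemma 7]{CGHS}. Part (3) shows that an extension to general $r$ must restrict the stepsize further.

\section{Conclusion}

One communication round per iteration suffices for consensus on the Stiefel manifold from every Frobenius ball of radius less than $\sqrt2$. The error is bounded by the Euclidean estimate times a factor that is independent of the network and the dimensions. The largest bound on $\beta$ under which DRCS always preserves these balls lies between $1/2$ and $0.79$, and we have not determined it. We also do not know whether DRCS with unit stepsize converges from all of $\mathcal L$ for arbitrary $W$.

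\section*{APPENDIX}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We drop the index $i$ when only one agent is involved.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:step}}]
Since $m\in\K$, \eqref{psd} gives $q\succeq0$. For PC we have $\xi=0$. For DRCS, the Cauchy--Schwarz inequality gives
\[
\nf{\xi_i}^2\le\nf{m_i-x_i}^2\le(1-P_{ii})\sum_jP_{ij}\nf{x_j-x_i}^2\le2\beta g_i .
\]

Let $H=(I_r+\xi^\top\xi)^{1/2}\succeq I_r$, so that $z+\xi=x^+H$. The projection onto the convex set $\K$ truncates singular values at $1$, so it maps $z+\xi$ to $x^+$. By its non-expansiveness and \eqref{step},
\begin{equation}\label{nonexp}
\nf{x^+-v}\le\nf{m-v+zq}\qquad\text{for all }v\in\K .
\end{equation}
Taking $v=m$ and using $\nf{zq}=\nf q\le\Tr q$ proves \eqref{S1}.

Put $p=I_r-\sym(z^\top v)\succeq0$. Then $\inp pq\le\Tr p\,\Tr q=f_v(z)g$, and $\inp{m-v}{zq}=\inp{p-q}q$. For $v\in\M$, squaring \eqref{nonexp} gives
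\[
f_v(x^+)\le\tfrac12\nf{m-v}^2+\inp pq-\tfrac12\nf q^2 ,
\]
which implies \eqref{S2}.

Finally, $x^+=m+zq-x^+(H-I_r)$. For $v\in\K$, \eqref{psd} yields
\[
\inp v{x^+}\ge\inp vm+(1-f_v(z))g-\Tr(H-I_r).
\]
Since $\Tr(H-I_r)\le\frac12\nf\xi^2\le(1-\omega)g$, we obtain \eqref{S3}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:tan}}]
The point $w=x+(m-x)/\beta$ is a convex combination of the agents, so $w\in\K$. Let $\eta=\p_{\T_x\M}(w)$ and $Q=I_r-\sym(x^\top w)$. Then $\xi=\beta\eta$ and $q=\beta Q$.

For any $E\in\R^{d\times r}$, with $A=x^\top E$, we have $\p_{\T_x\M}(E)=(I_d-xx^\top)E+\frac12x(A-A^\top)$. For $u\in\R^r$, the inequality $\|a-b\|^2\le4\|a\|^2+\frac43\|b\|^2$ gives
\[
\|\p_{\T_x\M}(E)u\|^2=\|Eu\|^2-\|Au\|^2+\tfrac14\|Au-A^\top u\|^2\le\|Eu\|^2+\tfrac13\|A^\top u\|^2 .
\]
The choice $E=w$ gives $\eta^\top\eta\preceq\frac43I_r$. The choice $E=w-x$ has the same projection $\eta$, and
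\[
E^\top E=2Q-(I_r-w^\top w)\preceq2Q,\qquad AA^\top=2Q-(I_r-x^\top ww^\top x)\preceq2Q .
\]
Hence $\eta^\top\eta\preceq\frac83Q$. Multiplying both bounds by $\beta^2$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:max}}]
Write $f=f_v(x)\le1$. By Lemmas \ref{lem:step} and \ref{lem:tan},
\begin{equation}\label{half}
\xi^\top\xi\preceq\tfrac13I_r,\qquad q-\tfrac34\xi^\top\xi\succeq0,\qquad\nf\xi^2\le g .
\end{equation}
Multiplying $v$ and all agents on the right by one orthogonal matrix, we may assume that $\xi^\top\xi=\operatorname{diag}(s_1^2,\dots,s_r^2)$ with $0\le s_a\le1/\sqrt3$. Denote the $a$-th column by a superscript, and set
\[
h_a=\sqrt{1+s_a^2}\le\tfrac2{\sqrt3}<\tfrac76,\qquad c_a=\inp{v^a}{x^a},\qquad p_a=1-c_a,\qquad b_a=\inp{v^a}{\xi^a}.
\]
Then $p_a\ge0$ and $\sum_ap_a=f\le1$, so $c_a\in[0,1]$. Since $\xi^a\perp x^a$ and $\|v^a\|\le1$, we have $|b_a|\le s_a\sqrt{1-c_a^2}$. The $a$-th column of $x^+$ is $(x^a+\xi^a)/h_a$.

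\emph{Step 1: a lower bound for $\sum_ab_a$.} Let $S=\sym(x^\top v)$. By \eqref{psd} and \eqref{half},
\[
\inp S{q-\tfrac34\xi^\top\xi}\ge(1-f)\bigl(g-\tfrac34\nf\xi^2\bigr)\ge\tfrac14(1-f)g .
\]
As $\xi=m-x+xq$, it follows that
\begin{equation}\label{sumb}
\sum_ab_a\ge\Lambda+\tfrac34\sum_ac_as_a^2,\qquad\text{where }\Lambda:=f-f_v(m)+\tfrac14(1-f)g .
\end{equation}

\emph{Step 2: reduction to a scalar inequality.} If some indices have $p_a>1/3$, relabel the columns so that index $1$ has the largest $h_a$ among these. Otherwise keep any labeling. Every $a\ne1$ then satisfies $p_a\le1/3$ or $h_a\le h_1$. Define $U_a=\frac34s_a^2-\frac{h_1}{h_a}(h_a-1)$. Using $s_1^2=h_1^2-1$ and $(h_a-1)/h_a\le s_a^2/2$, we get
\begin{equation}\label{U}
U_1=\tfrac14(h_1-1)(3h_1-1)\ge\tfrac12(h_1-1),\qquad U_a\ge\tfrac14(3-2h_1)s_a^2\ge0 .
\end{equation}
By \eqref{sumb} and $c_1\ge\sum_{a\ne1}p_a$,
\begin{align*}
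h_1\inp v{x^+-x}&=\sum_ab_a+\sum_{a\ne1}\Bigl(\frac{h_1}{h_a}-1\Bigr)b_a-\sum_a\frac{h_1}{h_a}(h_a-1)c_a\\
&\ge\Lambda+\sum_{a\ne1}\bigl(p_aU_1+c_aU_a-\Gamma_a\bigr),\qquad \Gamma_a:=\Bigl|\frac{h_1}{h_a}-1\Bigr|s_a\sqrt{1-c_a^2}.
\end{align*}
Take $\theta=1/h_1$. Then $\theta\ge\sqrt3/2$ and $1-\theta\le s_1^2/2\le g/2$. The assertion of the lemma is $\inp v{x^+-x}\ge\theta\Lambda$. It therefore suffices to show that $\Gamma_a\le p_aU_1+c_aU_a$ for each $a\ne1$.

\emph{Step 3: the scalar inequality.} There are three cases.

(i) Suppose $h_a\le h_1$ and $p_a\le1/3$. Then $1-c_a^2\le\frac52p_ac_a$, so $\Gamma_a^2\le\frac52p_ac_as_a^2(h_1-1)^2$. By \eqref{U},
\[
(p_aU_1+c_aU_a)^2\ge4p_ac_aU_1U_a\ge\tfrac14p_ac_as_a^2(h_1-1)(3h_1-1)(3-2h_1).
\]
The claim follows from $(3h_1-1)(3-2h_1)-10(h_1-1)=(7-6h_1)(h_1+1)\ge0$.

(ii) Suppose $h_a\le h_1$ and $p_a>1/3$. Then $1-c_a^2=p_a(2-p_a)\le5p_a^2$. Maximizing over $s_a\in[0,s_1]$ gives
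\[
\Bigl(\frac{h_1}{h_a}-1\Bigr)s_a\le\frac{(s_1^2-s_a^2)s_a}{h_1+1}\le\frac{2s_1^3}{3\sqrt3\,(h_1+1)}\le\frac29(h_1-1).
\]
Thus $\Gamma_a\le\frac{2\sqrt5}9p_a(h_1-1)\le\frac12p_a(h_1-1)\le p_aU_1$.

(iii) Suppose $h_a>h_1$, so that $p_a\le1/3$. Then $1-c_a^2\le\frac54c_a^2$, and $\Gamma_a\le c_aU_a$ will follow from
\[
\frac{h_1}{h_a}(h_a-1)+\frac{\sqrt5}2s_a\Bigl(1-\frac{h_1}{h_a}\Bigr)\le\frac34s_a^2 .
\]
The left side is affine in $h_1\in[1,h_a]$, so we check the endpoints. At $h_1=h_a$ it equals $h_a-1\le s_a^2/2$. At $h_1=1$ it equals
\[
\frac{s_a^2(1+\sqrt5s_a/2)}{h_a(h_a+1)}\le\frac{s_a^2(1+\sqrt5s_a/2)}{2+s_a^2}\le\frac34s_a^2 ,
\]
because $3s^2-2\sqrt5s+2>0$ for all real $s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:inv}}]
Since $f_y$ is affine, $f_y(m)\le\epsilon$. Case (A) now follows from Lemma \ref{lem:max} and case (B) from \eqref{S3}, both with $v=y$.

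In case (C), \eqref{psd} gives $\sym(y^\top m)\succ0$. So $m$ has full column rank and $x^+$ is unique. As $x^+$ maximizes $\inp\cdot m$ over $\M$, we have $g=r-\inp{x^+}m\le f_y(m)\le\epsilon<1$. Then \eqref{S3} gives $(1-g)f_y(x^+)\le\epsilon-g\le(1-g)\epsilon$.
\end{proof}

In the next two proofs we write $\nabla_i=\nabla\varphi^t_i(\X)$, $\zeta_i=\grad\varphi^t_i(\X)$ and $Q_i=I_r-\sym(x_i^\top\sum_jW^t_{ij}x_j)$. Directly from the definitions,
\begin{equation}\label{gradid}
\zeta_i=\nabla_i-x_iQ_i,\qquad Q_i\succeq0,\qquad\sum_i\Tr Q_i=2\varphi^t(\X),\qquad\sum_i\nabla_i=0 .
\end{equation}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:desc}}]
Let $\Delta_i=x_i^+-x_i$, $H_i=(I_r+\xi_i^\top\xi_i)^{1/2}$ and $T_i=\Tr(\xi_i^\top\xi_iH_i^{-1})$. Since $x_i^\top\xi_i$ is skew-symmetric and $2(H_i-I_r)\preceq H_i^2-I_r$,
\[
\inp{\xi_i}{\Delta_i}=T_i,\qquad\nf{\Delta_i}^2=2\Tr(I_r-H_i^{-1})\le T_i .
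\]
Also $\sym(x_i^\top\Delta_i)\preceq0$ and $\xi_i=-\alpha\zeta_i$. So \eqref{gradid} gives $\inp{\nabla_i}{\Delta_i}\le\inp{\zeta_i}{\Delta_i}=-T_i/\alpha$. The function $\varphi^t$ is quadratic with Hessian norm $L_t$, and hence
\[
\varphi^t(\X^+)\le\varphi^t(\X)-\Bigl(\frac1\alpha-\frac{L_t}2\Bigr)\sum_iT_i .
\]
Lemma \ref{lem:tan} gives $T_i\ge\alpha^2\nf{\zeta_i}^2/\sqrt{1+4\beta^2/3}$, which completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:PL}}]
By \eqref{gradid} and \eqref{psd},
\[
-\sum_i\inp{\zeta_i}y=\sum_i\inp{Q_i}{\sym(x_i^\top y)}\ge2(1-\epsilon)\varphi^t(\X).
\]
The objective is unchanged when all agents are multiplied on the left, or on the right, by one orthogonal matrix. Differentiating, we get
\begin{equation}\label{noether}
\sum_i\inp{\zeta_i}{\Omega x_i+x_iA}=0
\end{equation}
for skew-symmetric $\Omega$ and $A$. For symmetric $A$, the matrix $x_iA$ is normal to $\M$ at $x_i$. So \eqref{noether} holds for every $A\in\R^{r\times r}$.

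Choose $A=\bar x^\top y$, $y_\perp=(I_d-\bar x\bar x^\top)y$ and $\Omega=y_\perp\bar x^\top-\bar xy_\perp^\top$. Then $y=\Omega\bar x+\bar xA$ and $\|A\|_2\le1$. Also $\|\Omega\|_2\le1$, since $\bar x^\top y_\perp=0$ implies
\[
\|\Omega u\|^2\le\|\bar x^\top u\|^2+\|(I_d-\bar x\bar x^\top)u\|^2=\|u\|^2 .
\]
Therefore
\[
2(1-\epsilon)\varphi^t(\X)\le\sum_i\inp{\zeta_i}{\Omega(x_i-\bar x)+(x_i-\bar x)A}\le2\nf{\grad\varphi^t(\X)}\,\nf{\X-\bar\X}.
\]
Squaring and applying \eqref{QG} proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Q}}]
The iterates stay in $\B^N$ by Theorem \ref{thm:inv}. Combine Lemma \ref{lem:desc} with Proposition \ref{prop:PL}, using $\alpha L_t/2\le\beta<1$ and $\sqrt{1+4\beta^2/3}\le7/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:bar}}]
Write $f_*=f_{x_*}$. The diameter of $\B$ is less than $2\sqrt2$, and $z_i,x_i^+\in\B$. Hence $0\le f_*\le4$ on $\B$, and $0\le g_i\le4$.

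Let $\gamma=8/\tau$ and $n=\lceil\gamma\rceil$. For $l=0,\dots,n$, let $v_l=(1-\frac ln)y+\frac lnx_*\in\K$, and define on $\B$
\[
f_l=f_{v_l}=(1-\tfrac ln)f_y+\tfrac lnf_*,\qquad E_l=\exp\Bigl(\gamma\bigl(f_l-(1-\tfrac ln)\epsilon\bigr)\Bigr),\qquad F_l=\max\{E_l-1,0\}.
\]
Since $f_y\le\epsilon$, we have $F_0=0$ and $E_l\le E_n=e^{\gamma f_*}\le e^{4\gamma}$. Consequently
\begin{equation}\label{Fsize}
\gamma f_*\le F_n,\qquad F_l\le F_n\le\gamma e^{4\gamma}f_* .
\end{equation}

\emph{Step 1.} We show that, with $C_1=(4\gamma+1)e^{20\gamma}$,
\begin{equation}\label{Eineq}
E_l(x^+)\le e^{-g}P_iE_l+C_1g\,F_{l-1}(z),\qquad1\le l\le n .
\end{equation}
Jensen's inequality will be used in the form $\exp\bigl(\gamma(f_l(m)-(1-\frac ln)\epsilon)\bigr)\le P_iE_l$.

Suppose first that $f_l(z)\le\epsilon+\tau$. In cases (B) and (C), \eqref{S3} gives $f_l(x^+)\le f_l(m)-\tau g$, so $E_l(x^+)\le e^{-8g}P_iE_l$. In case (A) we have $z=x$ and $1-f_l(x)\ge\tau$. Since $\theta/4\ge1/5$, Lemma \ref{lem:max} and convexity of the exponential give
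\[
E_l(x^+)\le e^{-8g/5}\bigl((1-\theta)E_l(x)+\theta P_iE_l\bigr)\le e^{-8g/5}(2-\theta)P_iE_l\le e^{-g}P_iE_l .
\]
The second inequality uses $P_{ii}\ge1/2$, and the third uses $2-\theta\le1+g/2\le e^{g/2}$.

Suppose next that $f_l(z)>\epsilon+\tau$. We have $f_l-f_{l-1}=(f_*-f_y)/n\le\tau/2$. So $f_{l-1}(z)\ge\epsilon+\tau/2$, and $F_{l-1}(z)\ge e^4-1\ge1$. As $f_l\le4$, \eqref{S3} gives $f_l(x^+)\le f_l(m)+4g$. By the mean value theorem and $g\le4$,
\[
E_l(x^+)\le e^{4\gamma g}P_iE_l\le e^{-g}P_iE_l+(e^{4\gamma g}-e^{-g})e^{4\gamma}\le e^{-g}P_iE_l+C_1g .
\]
This proves \eqref{Eineq}.

\emph{Step 2.} Let $\chi_n=1$, and let $\chi_l=0$ for $l<n$. Subtract $1$ from \eqref{Eineq} and use $E_l\le F_l+1$. This gives
\begin{equation}\label{Fineq}
F_l(x^+)\le e^{-g}P_iF_l+C_1g\,F_{l-1}(z)-\chi_l(1-e^{-g}).
\end{equation}
Indeed, $F_n=E_n-1$. For $l<n$ the right side is nonnegative, so we may take the positive part on the left.

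We also have
\[
P_iF_l\ge\tau F_l(z)-4C_1F_{l-1}(z).
\]
For DRCS this follows from $P_{ii}\ge\omega\ge\tau$. For PC it follows from \eqref{Fineq}, since $z=x^+$, $g\le4$ and $\tau\le1$. Now use $e^{-g}\le1-g/5$ on $[0,4]$ in \eqref{Fineq}, and then insert the last display. We obtain
\begin{equation}\label{chain}
F_l(x^+)\le P_iF_l-\frac\tau5\,g\,F_l(z)+2C_1g\,F_{l-1}(z)-\frac{\chi_l}5\,g .
\end{equation}

\emph{Step 3.} Let $\kappa_l=5(10C_1/\tau)^{n-l}$ and $F=\sum_{l=1}^n\kappa_lF_l$. Multiply \eqref{chain} by $\kappa_l$ and sum over $l$. Since $2C_1\kappa_l=\frac\tau5\kappa_{l-1}$ and $F_0=0$, the two middle terms telescope to $-\tau gF_n(z)\le0$. This proves \eqref{sub}. The bounds on $F$ follow from \eqref{Fsize}, with $K=\gamma e^{4\gamma}\sum_{l=1}^n\kappa_l$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lyap}}]
We have $P_iF\ge\omega F(z_i)$, by $P_{ii}\ge\omega$ for DRCS and by \eqref{sub} for PC. Hence $P_iF\ge f_{x_*}(z_i)$. From $0\le F(x_i^+)\le P_iF-g_i$ we get
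\[
F(x_i^+)^2\le(P_iF)(P_iF-g_i)\le(P_iF)^2-f_{x_*}(z_i)g_i .
\]
Adding \eqref{S2} with $v=x_*$ gives
\[
f_{x_*}(x_i^+)+F(x_i^+)^2\le\tfrac12\nf{m_i-x_*}^2+(P_iF)^2 .
\]
Average over $i$, and apply \eqref{gap} to $a_j=x_j-x_*$ and to $a_j=F(x_j)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The first inequality in \eqref{main} holds because $\bar\X_k$ is a nearest consensus point to $\X_k$.

(1) By Theorem \ref{thm:inv}, $\X_k\in\B^N$ for all $k$. Put $D_k^2=\av\nf{x_{i,k}-\hat x_k}^2\le R^2<2$ and $G_k=\av g_{i,k}$. We have $g_i=r-\inp{z_i}{m_i}\ge\frac12(r-\nf{m_i}^2)$ and $D_k^2=r-\nf{\hat x_k}^2$. So \eqref{gap} with $a_j=x_{j,k}$ gives
\begin{equation}\label{GD}
(1-\rho^2)D_k^2\le2G_k .
\end{equation}

\emph{Existence of the limit.} If $F\ge0$ satisfies \eqref{sub}, then averaging over $i$ and summing over time gives $\sum_{s\ge k}G_s\le\av F(x_{i,k})$. Such an $F$ exists by Proposition \ref{prop:bar}. Hence $D_k\to0$ by \eqref{GD}. Since $\av m_i=\hat x$, \eqref{S1} gives $\nf{\hat x_{k+1}-\hat x_k}\le G_k$. Thus $\hat x_k$ converges, and all agents converge to the same point $x_\infty\in\B$. Moreover, for every such $F$,
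\begin{equation}\label{tail}
\nf{\hat x_k-x_\infty}\le\sum_{s\ge k}G_s\le\av F(x_{i,k}).
\end{equation}
Apply \eqref{tail} to the barrier for $x_*=x_{j,k}$, and average over $j$. As $N^{-2}\sum_{i,j}\frac12\nf{x_{i,k}-x_{j,k}}^2=D_k^2$, we get
\begin{equation}\label{tail2}
\nf{\hat x_k-x_\infty}\le\sum_{s\ge k}G_s\le KD_k^2\le2K .
\end{equation}

\emph{The rate.} Now let $F$ be the barrier for $x_*=x_\infty$. Lemma \ref{lem:lyap} applies because $\tau\le\omega$. Write $V_k=V(\X_k)$ and $M_k=\av f_{x_\infty}(x_{i,k})$. By \eqref{tail2},
\[
M_k=\tfrac12\bigl(D_k^2+\nf{\hat x_k-x_\infty}^2\bigr)\le2K^2D_k^2 .
\]
Since $F^2\le4K^2f_{x_\infty}$, it follows that $\frac12D_k^2\le M_k\le V_k\le10K^4D_k^2$. The remainder in Lemma \ref{lem:lyap} therefore satisfies
\[
\tfrac12\nf{\hat x_k-x_\infty}^2+\bigl(\av F(x_{i,k})\bigr)^2\le\tfrac12K^2D_k^4+K^2M_k^2\le3K^4D_k^2V_k .
\]
Together with \eqref{GD}, this yields
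\[
V_{k+1}\le(\rho^2+6K^4G_k)V_k\le\rho^2\exp(6K^4G_k/\rho^2)\,V_k .
\]
By \eqref{tail2} and $\rho\ge1/4$, we obtain $V_k\le e^{192K^5}\rho^{2k}V_0$. Finally, $\nf{\X_k-\X_\infty}^2\le2NV_k$ and $ND_0^2\le\nf{\X_0-\bar\X_0}^2$. So \eqref{main} holds with $C=\sqrt{20}\,K^2e^{96K^5}$.

(2) Take $y=\bar x_0$ and $R=\omega/3$. Then case (B) or (C) holds, so part (1) applies. For every $x_*\in\B$ we have $f_{x_*}\le2R^2\le2\omega/9$ on $\B$. Let $\nu=7\omega/9$, so that $R/\nu=3/7$. By \eqref{S3}, the function $F=f_{x_*}/\nu$ satisfies \eqref{sub}, and clearly $\omega F\ge f_{x_*}$.

Let $\Delta^2=\frac1N\nf{\X_0-\bar\X_0}^2\le R^2$. With $x_*=\bar x_0$, \eqref{tail} gives $\nf{\hat x_0-x_\infty}\le\Delta^2/(2\nu)\le\frac3{14}\Delta$.

Now take $x_*=x_\infty$ and $F=f_{x_\infty}/\nu$, and define $M_k$ and $V_k$ as before. Since $F^2\le\frac{18}{49}f_{x_\infty}$,
\[
2V_0\le\frac{67}{49}\cdot2M_0\le\frac{67}{49}\cdot\frac{205}{196}\,\Delta^2\le\frac{36}{25}\Delta^2 .
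\]
By \eqref{tail}, $\nf{\hat x_k-x_\infty}\le\av F(x_{i,k})\le V_k/\nu$. Lemma \ref{lem:lyap} then shows that $u_k=3V_k/(2\nu^2)$ satisfies
\[
u_{k+1}\le\rho^2u_k+(1-\rho^2)u_k^2,\qquad u_0\le\frac{27}{25}\cdot\frac9{49}<\frac15 .
\]
By induction, $u_k\le1/5$ and $u_k-u_{k+1}\ge\frac45(1-\rho^2)u_k$. Hence $\sum_k(1-\rho^2)u_k\le1/4$. Since $u_{k+1}\le\rho^2u_k\exp\bigl((1-\rho^2)u_k/\rho^2\bigr)$ and $\rho\ge1/2$, we get $u_k\le e\rho^{2k}u_0$. Therefore
\[
\nf{\X_k-\X_\infty}^2\le2NV_k\le\frac{36e}{25}\rho^{2k}\nf{\X_0-\bar\X_0}^2\le4\rho^{2k}\nf{\X_0-\bar\X_0}^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:sharp}}]
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. We list matrices by their columns.

(1) Take $y=(e_1,\dots,e_r)$ and $x_i=(\pm e_{r+1},e_2,\dots,e_r)$, with both signs occurring. Then $\nf{x_i-y}=\sqrt2$, and $m_i=x_i\operatorname{diag}(c_i,1,\dots,1)$ for some $c_i\ge1-2\beta$. This matrix is normal to $\M$ at $x_i$, so DRCS does not move. If $\beta<1/2$, then $c_i>0$ and $\p_\St(m_i)=x_i$.

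(2) Let $u\perp\mathbf 1_N$ be a unit eigenvector of $P$ with eigenvalue $\lambda=\pm\rho_*$. Let $\eta\in\T_y\M$ have unit norm, and put $x_{i,0}=\Retr_y(su_i\eta)$ for small $s>0$. By Theorem \ref{thm:inv}, all iterates are within $s$ of $y$, so $g_{i,k}\le2s^2$. For fixed $k$, \eqref{S1} then gives $x_{i,k}=y+s\lambda^ku_i\eta+O(s^2)$. Hence
\[
\nf{\X_k-\X_\infty}\ge\nf{\X_k-\hat\X_k}=s\rho_*^k+O(s^2),\qquad\nf{\X_0-\bar\X_0}\le s .
\]
Letting $s\to0$ in \eqref{main} gives $\rho_*^k\le C\rho^k$ for every $k$. Thus $\rho\ge\rho_*$.

(3) Let $W_{12}=\beta$. For small $s>0$, take
\[
y=(e_1,e_4),\qquad x_1=(e_2,e_4),\qquad x_2=\bigl(se_1+\sqrt{1-s^2}\,e_3,\ (1-s)e_4+\sqrt{2s-s^2}\,e_5\bigr).
\]
Then $f_y(x_1)=f_y(x_2)=1$ and $\xi_1=\beta\bigl(se_1+\sqrt{1-s^2}\,e_3,\ \sqrt{2s-s^2}\,e_5\bigr)$. Therefore
\[
f_y(x_1^+)=2-\frac{\beta s}{\sqrt{1+\beta^2}}-\frac1{\sqrt{1+\beta^2(2s-s^2)}}=1+\beta s\Bigl(\beta-\frac1{\sqrt{1+\beta^2}}\Bigr)+O(s^2).
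\]
For $\beta\ge0.79$ we have $\beta^2(1+\beta^2)>1$, so $f_y(x_1^+)>1$ for some small $s$. Now rotate the first columns of $x_1$ and $x_2$ slightly toward $e_1$. Both agents then lie in a ball about $y$ of radius less than $\sqrt2$, and $f_y(x_1^+)>1$ still holds by continuity.
\end{proof}

\end{document}
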